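\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\PHY}{\mathrm{PHY}}
\newcommand{\MRC}{\mathrm{MRC}}
\newcommand{\Var}{\operatorname{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rs}{\rightsquigarrow}

\title{A necessary and sufficient condition on endogenous sampling times for the pre-averaging central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous It\^o semimartingale is observed with noise at nonsynchronous stopping times. We prove stable functional central limit theorems for the pre-averaged Hayashi-Yoshida estimator and the modulated realized covariance under a law of large numbers for the observation times over windows of the pre-averaging size. Conditional expected durations need not converge, the volatility and the drift need only be locally bounded, and the times may depend on past noise. In dimension one we show that this law of large numbers is also necessary. Finally, we show that endogeneity at the scale of the window produces a limiting bias, which we compute in an example.

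\medskip
\noindent\textit{Keywords}: Central limit theorem; Limiting bias; Market microstructure noise; Nonsynchronous observations; Pre-averaging; Time endogeneity.
\end{abstract}

\section{Introduction}

Let $X$ be a continuous It\^o semimartingale, observed at about $n$ stopping times per unit interval. The sum of its squared increments estimates $[X]$ at the rate $n^{1/2}$, and the limit law of the error is sensitive to the way the times are chosen. When they are \textit{endogenous}, that is, dependent on the path of $X$, the third and fourth moments of single returns enter the limit. It may then contain a stochastic integral with respect to $X$, known as the \textit{limiting bias}; see Fukasawa \cite{Fu} and Li et al.~\cite{LMRZZ}.

At the highest frequencies prices also carry microstructure noise, and the best rate drops to $n^{1/4}$. The pre-averaging method \cite{PV,JLMPV} attains it by smoothing over windows of order $\sqrt n$ ticks. Christensen et al.~\cite{CKP} based two covariance estimators on this method, the \textit{pre-averaged Hayashi-Yoshida estimator} (PHY) and the \textit{modulated realized covariance} (MRC). The limit law of the PHY was found in \cite{CPV} for deterministic times and in \cite{K14} for strongly predictable times. Koike \cite{K13} then showed that both estimators keep their limit laws, with no limiting bias, under a class of endogenous times. His theorem requires the conditional expected durations to converge uniformly at a polynomial rate and the largest duration to be $o_p(n^{-\xi})$ for some $\xi>5/6$. It also requires predictable times, eight moments of the noise, and moduli of continuity for the volatility, the drift, the noise variance and the limiting duration.

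Later versions of this result, for the MRC, allow jumps \cite{K16} and weights with unbounded support \cite{K17}. They need more than four moments of the noise and durations of size $o_p(n^{-\xi})$ for every $\xi<1$, and they retain the polynomial rates and the moduli of continuity. Bibinger and Mykland \cite{BM} found a similar insensitivity to endogeneity for multi-scale estimators. Their long-run variation of time already indicates that durations matter only through sums over many ticks. In the other direction, Li et al.~\cite{LZZ} allow for a limiting bias in a local averaging estimator with a slightly suboptimal rate, assuming that third and fourth order functionals of the returns converge. To our knowledge, it has remained open which sampling schemes give the pre-averaging central limit theorem.

We answer this question as follows. Cut the sample into blocks of about $\sqrt n$ ticks. Our condition says that, in mean square over the blocks, the number of ticks grows inside a block as the limiting intensity prescribes.
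\begin{enumerate}
\item[(i)] The condition is sufficient (Theorem \ref{main}). It needs no rate and does not involve conditional durations. The volatility and the drift are merely measurable and locally bounded, and the noise needs only a moment of order greater than $8/3$. The times need not be predictable and may depend on past noisy prices.
\item[(ii)] In dimension one the condition is necessary (Theorem \ref{nec}). A sampling scheme gives the central limit theorem for all endogenous prices if and only if it does so for one price driven by an independent Wiener process.
\item[(iii)] Pre-averaging is not immune to endogeneity (Theorem \ref{bias}). A feedback from the price to the speed of trading has no effect when it acts over $o(\sqrt n)$ ticks. Over one window, the same feedback creates a nonzero limiting bias.
\end{enumerate}
In particular, the exponent $5/6$ for the largest duration is replaced by $1/4$, and for renewal sampling the critical moment of the durations is $4/3$. Both values are sharp.

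We borrow two known devices. Pre-averaging estimators are quadratic forms of kernel type \cite{JLMPV,CKP}, and the noise can be written as the increments of a semimartingale \cite{K14,K13}. The new ingredient is a seminorm which measures oscillations over blocks. The quadratic forms are continuous for it, so convergence of the semimartingale characteristics in this seminorm is enough.

Section \ref{setting} describes the model and the estimators, and Section \ref{results} states the results. Section \ref{examples} gives examples and derives the hypotheses from those of \cite{K13}. Section \ref{discussion} comments on the scope of the results. The proofs of the theorems are in the Appendix.

\medskip\noindent\textbf{Notation}\medskip

We write $\to^p$ for convergence in probability, ucp for its locally uniform version, and $\to^{d_s}$ for stable convergence in law in the Skorokhod space. For a process $F$, $F(I)$ is its increment over the interval $I$, $\Var(F)$ is its total variation process, $F'$ is its density, and $\varphi\bullet F=\int_0^\cdot\varphi\,dF$. A process is called \textit{locally bounded} if it is progressively measurable and almost every path is bounded on compact intervals.

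\section{The setting}\label{setting}

\subsection{Model}

Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ be a stochastic basis satisfying the usual conditions, with $\mathcal F=\bigvee_t\mathcal F_t$. It carries two $\mathbb R^d$-valued continuous semimartingales: the latent price $X$, and a process $\underline X$ which drives the endogenous noise. Let $h=h_n\to0$. The typical duration is $h^2$, which is denoted by $b_n$ in \cite{K13}; one may think of $h=n^{-1/2}$. The dependence on $n$ is mostly suppressed.

For each $n$ we are given finite stopping times $T_p\uparrow\infty$ and $\tau^a_p$ ($p\ge0$, $a=1,\dots,d$) such that
\[
\tau^a_0\le T_0,\qquad T_{p-1}<\tau^a_p\le T_p\quad(p\ge1).
\]
The main example consists of the refresh times $T_p$ of \cite{BNHLS} and the first ticks $\tau^a_p$ of asset $a$ after $T_{p-1}$. The data are \textit{synchronous} if $\tau_p^a=T_p$ for all $a,p$, which we always assume when $d=1$. Put $T_{-1}=\tau^a_{-1}=0$ and
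\[
I_p=(T_{p-1},T_p],\qquad I^a_p=(\tau^a_{p-1},\tau^a_p],\qquad N_t=\#\{p\ge0:T_p\le t\}.
\]
Let $s_0<s_1<\cdots$ be the distinct values of the $\tau^a_p$. Let $\iota^a_i=1$ if $s_i$ is one of the times $\tau^a_p$, and $\iota_i^a=0$ otherwise. We observe
\begin{equation}\label{obs}
\mathsf X^a_p=X^a_{\tau^a_p}+\epsilon^a_i+h^{-1}\int_{I^a_p}\mathfrak I^a_s\,d\underline X^a_s,\qquad\text{where }s_i=\tau^a_p .
\end{equation}
Here $\epsilon_i$ is an $\mathcal F_{s_i}$-measurable random vector and $\mathfrak I^a$ is a predictable $\{0,1\}$-valued process. Both depend on $n$.

\begin{rmk}\label{adapted}
The endogenous noise of \cite{K13} is obtained when $\mathfrak I^a$ is the indicator of the union, over $p$, of the last intertick interval of asset $a$ inside $I^a_p$. Lemma A.1 of \cite{K13} asserts that this indicator is adapted, and the proof of the main theorem there relies on it. The assertion is true for synchronous data and for times known at time $0$. It is not automatic in general: when asset 1 has ticked and asset 2 has not, one may not know which will tick next. We therefore make it part of the model. The issue does not arise if $\underline X=0$.
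\end{rmk}

\subsection{Construction of the estimators}

Let $g\not\equiv0$ vanish outside $(0,1)$ and be the primitive of a function of bounded variation. Let $k=k_n$ be integers with $kh\to\theta\in(0,\infty)$. Put $\psi=\int g$, $\psi_1=\int g'^2$, $\psi_2=\int g^2$ and
\[
\Delta_p\mathsf X^a=\mathsf X^a_p-\mathsf X^a_{p-1},\qquad \overline{\mathsf X}^a_i=\sum_{r=1}^{k-1}g(r/k)\,\Delta_{i+r}\mathsf X^a .
\]
The two estimators are
\begin{align*}
\PHY^{ab}_t&=\frac1{(\psi k)^2}\sum_{i,j\ge0:\ \tau^a_{i+k}\vee\tau^b_{j+k}\le t}\overline{\mathsf X}^a_i\,\overline{\mathsf X}^b_j\,1_{\{[\tau^a_i,\tau^a_{i+k})\cap[\tau^b_j,\tau^b_{j+k})\neq\emptyset\}},\\
\MRC^{ab}_t&=\frac1{\psi_2k}\sum_{i\ge0:\ T_{i+k}\le t}\overline{\mathsf X}^a_i\,\overline{\mathsf X}^b_i-\frac{\psi_1}{2\psi_2k^2}\sum_{p\ge1:\ T_p\le t}\Delta_p\mathsf X^a\Delta_p\mathsf X^b .
\end{align*}
For the PHY we assume $\psi\ne0$. The kernels of the PHY and the MRC are, respectively,
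\[
K(x)=\psi^{-2}\iint g(u)g(v)1_{\{|x-u+v|<1\}}\,du\,dv,\qquad K(x)=\psi_2^{-1}\int g(u+x)g(u)\,du .
\]
In both cases $K$ is even, vanishes outside $[-2,2]$ and has a Lipschitz second derivative. Put $\kappa_i=\int_{\mathbb R}(K^{(i)})^2$ for $i=0,1,2$.

\section{Main results}\label{results}

\subsection{Conditions}

\begin{enumerate}
\item[{[A1]}] The finite variation part and the quadratic covariation matrix of $(X,\underline X)$ have locally bounded densities. We write $\Sigma^{ab}=[X^a,X^b]'$.
\item[{[A2]}] We have $\epsilon_0=O_p(1)$. For $i\ge1$ there is a $\sigma$-field $\mathcal E_i$ with $\mathcal F_{s_i-}\vee\sigma(\iota_i)\subset\mathcal E_i\subset\mathcal F_{s_i}$ such that
\[
E[\epsilon_i|\mathcal E_i]=0,\qquad E[\epsilon_i^a\epsilon_i^b|\mathcal E_i]=\Psi^{ab}_{s_i},\qquad \max_{i:s_i\le t}E[|\epsilon_i|^\gamma|\mathcal E_i]=O_p(1)\quad\text{for all }t.
\]
Here $\Psi$ is c\`adl\`ag and adapted, and $\gamma>8/3$.
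\end{enumerate}
The usual construction of conditionally independent noise over a basis $(\mathcal F^{(0)}_t)$ is the case $\mathcal E_i=\mathcal F_{s_i-}\vee\mathcal F^{(0)}_{s_i}$. Unlike that construction, [A2] lets the times depend on earlier values of the noise.

We now define the seminorm. Put $\ell=\lceil1/h\rceil$ and call $B_j=[T_{j\ell-1},T_{(j+1)\ell-1}]$, $j\ge0$, the \textit{blocks}. For a c\`adl\`ag process $F$ and $t>0$, set
\[
w_j(F)=\sup_{r,s\in B_j\cap[0,t]}|F_s-F_r|,\qquad \|F\|_t^2=h^{-1}\sum_{j\ge0}w_j(F)^2,
\]
with $\sup\emptyset=0$. For a locally bounded process $f$ we write
\[
F^n\rs f\qquad\text{if}\qquad\Big\|F^n-\int_0^\cdot f_s\,ds\Big\|_t\to^p0\quad\text{for every }t .
\]
There are about $1/h$ blocks, each of length about $h$. So $F^n\rs f$ says that the relative error of the approximation $dF^n\approx f\,ds$ over a block tends to zero in mean square.

\begin{enumerate}
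\item[{[A3]}] (i) $h^2N\rs1/G$, where $G$ is positive and $G$ and $1/G$ are locally bounded.

(ii) If $a\ne b$ and $\Psi^{ab}\not\equiv0$, then $h^2N^{ab}\rs\chi^{ab}/G$ for some $\chi^{ab}$, where $N^{ab}_t=\#\{p\ge0:\tau^a_p=\tau^b_p\le t\}$. We put $\chi^{aa}=1$.

(iii) If $\underline X\not\equiv0$, then $\int_0^\cdot\mathfrak I^a_s\mathfrak I^b_s\,ds\rs F^{ab}/G$ for all $a,b$ and some $F^{ab}$.
\end{enumerate}
We write $\Lambda_t=\int_0^tG_s^{-1}ds$. For synchronous data with $\mathfrak I^a\equiv1$, part (i) implies the other two parts, with $\chi^{ab}=1$ and $F^{ab}=G$.

\subsection{Results}

For $d\times d$ matrices put $(P\diamond R)^{ab,a'b'}=P^{aa'}R^{bb'}+P^{ab'}R^{ba'}$. Define
\[
\overline\Psi^{ab}=\Psi^{ab}\chi^{ab}+[\underline X^a,\underline X^b]'F^{ab},\qquad\Gamma^{ab}=[X^a,\underline X^b]'F^{bb}-[\underline X^a,X^b]'F^{aa},
\]
\begin{equation}\label{avar}
\mathcal W=\theta\kappa_0G\,\Sigma\diamond\Sigma+\frac{\kappa_1}\theta\Big(\Sigma\diamond\overline\Psi+\overline\Psi\diamond\Sigma+\frac{\Gamma\diamond\Gamma}G\Big)+\frac{\kappa_2}{\theta^3}\frac{\overline\Psi\diamond\overline\Psi}G .
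\end{equation}
Let $\mathcal Z$ be a continuous matrix-valued process on an extension of the basis which, given $\mathcal F$, is centered Gaussian with independent increments and $E[\mathcal Z^{ab}_t\mathcal Z^{a'b'}_t|\mathcal F]=\int_0^t\mathcal W_s^{ab,a'b'}ds$.

\begin{theorem}\label{main}
Assume {\upshape[A1]--[A3]}.

{\upshape(a)} We have $h^{-1/2}(\PHY-[X,X])\to^{d_s}\mathcal Z$, with the kernel of the PHY in \eqref{avar}.

{\upshape(b)} If $\underline X=0$ or the data are synchronous, then $h^{-1/2}(\MRC-[X,X])\to^{d_s}\mathcal Z$, with the kernel of the MRC in \eqref{avar}.
\end{theorem}

For the PHY, $\mathcal W^{12,12}$ is the asymptotic variance of \cite[Theorem 3.1]{K13}. Corollary \ref{old} below derives [A1]--[A3] from the assumptions of that theorem.

For the converse we take $G$ to be defined by the ordinary law of large numbers for $N$, and we use $k=\lceil\theta/h\rceil$.

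\begin{theorem}\label{nec}
Let $d=1$ and fix $g$. Suppose that $h^2N_t\to^p\Lambda_t$ for all $t$, where $G$ is positive and $G$ and $1/G$ are locally bounded. The following are equivalent.
\begin{enumerate}
\item[\upshape(a)] Condition {\upshape[A3](i)} holds.
\item[\upshape(b)] For every $\theta>0$, the conclusion of Theorem \ref{main}{\upshape(a)} holds in every model \eqref{obs} with $\mathfrak I\equiv1$ that satisfies {\upshape[A1]} and {\upshape[A2]}, on the given basis or on a filtered extension of it.
\item[\upshape(c)] For every $\theta>0$, that conclusion holds for noise-free observations of $X=G^{-1/2}\bullet W$, where $W$ is a Wiener process independent of $\mathcal F$.
\end{enumerate}
\end{theorem}

The last result shows what endogeneity can do when [A3](i) fails. Let $d=1$, $\underline X=0$, and let $X=W$ be a Wiener process. Let the noise be i.i.d., bounded, centered and independent of $W$; it may be zero. Fix $\lambda\in(0,1)$ and integers $m_n\ge1$. Put $T_0=0$, $\xi_{-1}=1$ and, for $j\ge0$,
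\begin{equation}\label{feedback}
T_p-T_{p-1}=h^2(1+\lambda\xi_{j-1})\quad(jm_n<p\le(j+1)m_n),\qquad\xi_j=\operatorname{sign}(W_{T_{(j+1)m_n}}-W_{T_{jm_n}}).
\end{equation}
Trading thus slows down after a rise and speeds up after a fall.

\begin{theorem}\label{bias}
Consider the scheme \eqref{feedback}.

{\upshape(a)} If $m_n=o(k)$, then {\upshape[A3]} holds with $G=1$, so there is no limiting bias.

{\upshape(b)} If $m_n=k$, then still $h^2N_t\to^pt$, but
\[
h^{-1/2}(\PHY-[X])\to^{d_s}\beta_0W+\sigma_0\widetilde W,\qquad\beta_0=\lambda\sqrt{\frac\theta{2\pi}}\big(\sqrt{1+\lambda}+\sqrt{1-\lambda}\big)>0 .
\]
Here $\sigma_0\ge0$ is a constant and $\widetilde W$ is a Wiener process independent of $\mathcal F$.
\end{theorem}

Note that $\beta_0$ does not depend on $g$, so no choice of weight removes the bias.

\section{Examples}\label{examples}

\subsection{Conditions on conditional durations}

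\begin{prop}\label{crit}
Let $G$ be c\`adl\`ag and adapted, with $G,G_->0$, and let $T_0=o_p(h^{1/2})$. Let $x_p=h^{-2}(T_p-T_{p-1})$, $p\ge1$, be adapted to a filtration $(\mathcal H_p)$, which may depend on $n$. Suppose that for some $\rho\in(1,2]$ and all $t$ we have $N_t=O_p(h^{-2})$ and
\[
\max_{p\le N_t}E[x_p^\rho|\mathcal H_{p-1}]=O_p(1),\qquad h^2\sum_{p\le N_t}\big|E[x_p|\mathcal H_{p-1}]-G_{T_{p-1}}\big|^2\to^p0 .
\]
If $\rho>4/3$, or if $\max_{p\le N_t}x_p=o_p(1/h)$ for all $t$, then {\upshape[A3](i)} holds.
\end{prop}

\begin{proof}
Put $u_p=h^2\sum_{q=1}^p(x_q-G_{T_{q-1}})$. By Lemma \ref{lln} and the Schwarz inequality, the squared oscillations of $(u_p)_{p\le N_t}$ over the blocks have sum $o_p(h)$. Let $F_s=s-h^2\sum_{T_q\le s}G_{T_q}$. For $T_{p-1}\le s<T_p$, the value $F_s-T_0$ lies between $u_{p-1}-h^2G_{T_{p-1}}$ and $u_p$. Hence $\|F\|_t\to^p0$. Since $\|G\bullet h^2N\|_t=O_p(1)$, we also get $\|\Var(F)\|_t=O_p(1)$. Now apply Lemma \ref{basic}(a) with $\varphi=1/G$.
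\end{proof}

\begin{cor}\label{old}
The assumptions of \cite[Theorem 3.1(a)]{K13} imply {\upshape[A1]--[A3]}. So do those of part {\upshape(b)} of that theorem, provided that the indicators in Remark \ref{adapted} are adapted to the underlying filtration and to the filtrations $\mathbf H^n$ used there.
\end{cor}

\begin{proof}
We use the labels and symbols of \cite{K13}. Conditions [H3], [H5] and [H6] give [A1] and [A2]. Apply Proposition \ref{crit} with $\mathcal H_p=\mathcal H^n_{T_p}$. The two displayed hypotheses follow from [H1](i)--(ii), which also give $N_t=O_p(h^{-2})$ (see Appendix A of \cite{K13}). Condition [H4] gives $T_0=o_p(h^{5/3})$ and $\max_{p\le N_t}x_p=o_p(h^{-1/3})$. So [A3](i) holds.

The first step of the preceding proof also applies to $x_p=1_{\{\tau^1_p=\tau^2_p\}}$, by [H1](iii). It gives $\|h^2N^{12}-\chi\bullet h^2N\|_t\to^p0$, and [A3](ii) follows from Lemma \ref{basic}(a).

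For [A3](iii), argue in the same way with $h^2x_p=|\check I^p|$, $|\check J^p|$ and $|\check I^p*\check J^p|$, using [H1](iv)--(v) and the filtrations specified there. In the third case only the part of the set inside $I_p$ is unknown at time $T_{p-1}$, and its length is at most $|I_p|$, so Lemma \ref{lln} applies. The partial sums of $h^2x_p$ differ from $\int\mathfrak I^a\mathfrak I^b\,ds$ by at most a few adjacent durations. This difference is negligible because $h^{-1}\sum_{p\le N_t}|I_p|^2\to^p0$ by [H4].
\end{proof}

\subsection{Schemes outside the earlier theory}

In this subsection $d=1$. The dependence between the times and $X$ is arbitrary, as long as the $T_p$ are stopping times.

\begin{example}[Long gaps]\label{gap}
By Lemma \ref{basic}(b), [A3](i) implies that the largest duration within $[0,t]$ is $o_p(h^{1/2})$, that is, $o_p(n^{-1/4})$. Conversely, a regular grid interrupted by one gap of length $o(h^{1/2})$ satisfies [A3](i).
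\end{example}

\begin{example}[Heavy-tailed durations]
Let $T_p=h^2(\delta_1+\dots+\delta_p)$, where the $\delta_p$ are i.i.d.\ and positive, with a fixed law of mean $G$. If $E[\delta_1^\rho]<\infty$ for some $\rho>4/3$, then [A3](i) holds by Proposition \ref{crit}. Suppose instead that $\liminf_{x\to\infty}x^{4/3}P(\delta_1>x)>0$. Then a duration longer than $h^{1/2}$ occurs before time $t$ with probability bounded away from zero. So [A3](i) fails, and with it statement (c) of Theorem \ref{nec}.
\end{example}

\begin{example}[Stationary durations]\label{erg}
Let the positive sequence $(\delta_p)$ above be only stationary and ergodic, with a fixed law and finite variance. Birkhoff's theorem and the maximal ergodic inequality in $L^2$ give $E[\max_{r\le\ell}|\sum_{p=1}^r(\delta_p-G)|^2]=o(\ell^2)$. So each of the $O_p(1/h)$ blocks contributes $o(h^2)$ in mean to $\sum_jw_j(h^2N-\Lambda)^2$, and [A3](i) holds. This covers ergodic ACD models \cite{ER} with fixed parameters and finite variance. Their conditional expected durations fluctuate from tick to tick and do not converge.
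\end{example}

\begin{example}[Times driven by observed prices]
Let $\underline X=0$ and let the noise be i.i.d.\ and independent of $X$. Put $T_0=0$, $T_1=h^2$ and $T_{p+1}-T_p=h^2\phi(\Delta_p\mathsf X)$, where $\phi$ is Lipschitz, bounded and bounded away from zero. Since $X$ is continuous, these durations equal $h^2\phi(\epsilon_p-\epsilon_{p-1})+o_p(h^2)$, uniformly on compacts. By Example \ref{erg}, [A3](i) holds with $G=E[\phi(\epsilon_1-\epsilon_0)]$.
\end{example}

\section{Discussion}\label{discussion}

The robustness found in \cite{K13,K16,K17} comes from a separation of scales. The estimator sees the sampling scheme only through windows of order $\sqrt n$ ticks, and any dependence that averages out within a window is invisible to it. Dependence that does not average out can create a bias of the kind allowed for in \cite{LZZ}, even when all durations are comparable.

Several extensions are not treated here. We do not allow jumps \cite{K16}, weights with unbounded support \cite{K17} or serially correlated noise \cite{JLZ}, and we do not study the estimation of $\mathcal W$. Theorem \ref{nec} concerns the validity of the limit theorem for all $\theta$. It does not exclude that the limit is correct for one particular $\theta$ or one particular price when [A3](i) fails.

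\appendix
\section{Proof of Theorem \ref{main}}

The horizon $t$ is fixed but arbitrary, and we write $\|\cdot\|$ for $\|\cdot\|_t$. The letter $C$ denotes constants and $L$ denotes finite random variables. Neither depends on $n$ or on the integer $m$ introduced below. Let $J$ be the number of blocks meeting $[0,t]$, and let $\bar w_j=\max_{|j'-j|\le C}w_{j'}$.

\subsection{The seminorm}

\begin{lem}\label{basic}
{\upshape(a)} If $\|F^n\|\to^p0$, $\|\Var(F^n)\|=O_p(1)$ and $\varphi$ is c\`adl\`ag, then $\|\varphi\bullet F^n\|\to^p0$.

Assume {\upshape[A3](i)} in the remaining parts, and put $e_j=w_j(h^2N-\Lambda)$.

{\upshape(b)} We have $hJ\le L+o_p(1)$ and $|B_j\cap[0,t]|\le L(h+e_j)$.

{\upshape(c)} We have $\|\int_0^\cdot|\phi|\,ds\|^2\le L\int_0^t|\phi|\,ds+o_p(1)$, uniformly over measurable $\phi$ with $|\phi|\le1$.

{\upshape(d)} If $F^n\rs f$, then $F^n-F^n_0\to\int_0^\cdot f\,ds$ ucp, $\|F^n\|=O_p(1)$ and $\max_jw_j(F^n)=o_p(h^{1/2})$. If moreover $F^n$ has a density bounded by $L$ on $[0,t]$, then $\varphi\bullet F^n\rs\varphi f$ for every locally bounded $\varphi$.
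\end{lem}

\begin{proof}
(a) If $\varphi$ is a step function with $r$ steps, then $\|\varphi\bullet F^n\|\le2r\sup|\varphi|\,\|F^n\|$. In general $\|\varphi\bullet F^n\|\le\sup|\varphi|\,\|\Var(F^n)\|$. Approximate each path of $\varphi$ uniformly by step functions.

(b) The Schwarz inequality gives
\begin{equation}\label{schwarz}
\sum_jw_j(F)\le(hJ)^{1/2}\|F\|.
\end{equation}
Hence $h(J-2)\le h^2N_t\le h^2+\Lambda_t+(hJ)^{1/2}o_p(1)$, which is the first claim. The second follows from $\Lambda(B_j\cap[0,t])\le h^2\ell+e_j$.

(c) Write $w_j=w_j(\int|\phi|\,ds)$. By (b), $w_j^2\le Lhw_j+L^2(h+e_j)e_j$. Now sum over $j$, and note that $h^{-1}\sum_j(h+e_j)e_j\to^p0$.

(d) The first three claims follow from \eqref{schwarz}, (b), (c) and $\max_jw_j(F)\le h^{1/2}\|F\|$. For the last, argue as in (a), but approximate $\varphi$ boundedly in $L^1[0,t]$ by its dyadic averages and control the remainder by (c).
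\end{proof}

\begin{lem}\label{lln}
For each $n$, let $(x_i)$ be adapted to a filtration $(\mathcal H_i)$ and let $\nu_n=O_p(h^{-2})$ be a random integer. Suppose that $\max_{i\le\nu_n}E[|x_i|^\rho|\mathcal H_{i-1}]=O_p(1)$ for some $\rho\in(1,2]$. Suppose also that $\rho>4/3$ or $\max_{i\le\nu_n}|x_i|=o_p(1/h)$. Put $\zeta_i=(x_i-E[x_i|\mathcal H_{i-1}])1_{\{i\le\nu_n\}}$. Then
\[
h^{-1}\sum_{j\ge0}\max_{r\le\ell}\Big|h^2\sum_{i=j\ell+1}^{j\ell+r}\zeta_i\Big|^2\to^p0 .
\]
\end{lem}

\begin{proof}
Multiply $x_i$ by the indicator of $\{i\le R/h^2,\ E[|x_i|^\rho|\mathcal H_{i-1}]\le R\}$. For a large constant $R$, this changes no term with $i\le\nu_n$ outside an event of small probability. Put $y=h^{-3/2}$ if $\rho>4/3$, and $y=h^{-1}$ otherwise. In both cases $P(\max_{i\le\nu_n}|x_i|>y)\to0$ and $hy^{2-\rho}\to0$. The conditional means of $x_i1_{\{|x_i|>y\}}$ are bounded by $Ry^{1-\rho}\to0$, so their contribution vanishes. By Doob's inequality, the centered variables $x_i1_{\{|x_i|\le y\}}$ contribute at most $4R^2hy^{2-\rho}$ in expectation.
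\end{proof}

\subsection{Characteristics of the price and the noise}

From now on [A1]--[A3] are in force. Put $Z=(X,V)$, where
\[
V^a_s=h\sum_{i\ge1}\iota^a_i\epsilon^a_i1_{\{s_i\le s\}}+\mathfrak I^a\bullet\underline X^a_s .
\]
We write $Z^{a0}=X^a$ and $Z^{a1}=V^a$. Apart from $\epsilon_0$, the observations are $\mathsf X^a_p=X^a_{\tau^a_p}+h^{-1}V^a(I^a_p)$. Let $\Xi$ be the symmetric $2d\times2d$ matrix with submatrices
\[
\Xi_{00}=\Sigma,\qquad\Xi^{ab}_{01}=\Xi_{10}^{ba}=[X^a,\underline X^b]'F^{bb}/G,\qquad\Xi_{11}=\overline\Psi/G .
\]

\begin{lem}\label{char}
We can write $Z=Z_0+A+M$, with $A$ adapted and of finite variation and $M$ a local martingale, so that the following hold.
\begin{enumerate}
\item[\upshape(a)] $|\Delta M|\le\delta_nh^{1/4}$ for constants $\delta_n\to0$, and $[M]\rs\Xi$.
\item[\upshape(b)] $A\rs f$ for some $f$, and $\|\Var(A)\|=O_p(1)$.
\item[\upshape(c)] Let $U$ be a continuous local martingale whose covariation with $(X,\underline X)$ has a bounded density. Then $[M,U]\rs f$ for some $f$, and $\|\Var([M,U])\|=O_p(1)$.
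\end{enumerate}
\end{lem}

\begin{proof}
Choose $\eta\in(2/\gamma,3/4)$, put $y=h^{-\eta}$, and define
\[
\mu_i=E[\epsilon_i1_{\{|\epsilon_i|\le y\}}|\mathcal E_i],\qquad\epsilon_i'=\epsilon_i1_{\{|\epsilon_i|\le y\}}-\mu_i .
\]
Let $M$ consist of the martingale parts of $X$ and $\mathfrak I^a\bullet\underline X^a$ and of the processes $h\sum_{i\ge1}\iota^a_i\epsilon_i'^a1_{\{s_i\le\cdot\}}$. The latter are local martingales, because $E[\iota^a_i\epsilon_i'^a|\mathcal F_{s_i-}]=0$ and $D\cap\{r<s_i\le s\}\in\mathcal F_{s_i-}$ for $D\in\mathcal F_r$. Their jumps are at most $2h^{1-\eta}=o(h^{1/4})$.

There are $O_p(h^{-2})$ indices with $s_i\le t$, and $h^{-2}y^{-\gamma}\to0$. So, with probability tending to one, $\epsilon_i=\epsilon_i'+\mu_i$ for all of them. Also $\max_i|\mu_i|=O_p(y^{1-\gamma})=o_p(h)$. A block contains at most $d\ell+1$ of the times $s_i$. Hence the jump part of $A$ has variation $o_p(h)$ on every block, uniformly, and its variation process tends to zero in $\|\cdot\|$. The continuous part of $A$, the continuous part of $[M]$, and $[M,U]$ are all handled by [A3](iii) and Lemma \ref{basic}(c)--(d).

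It remains to consider $h^2\sum_{s_i\le\cdot}\iota^a_i\iota^b_i\epsilon_i'^a\epsilon_i'^b$. Removing the primes changes each product by $o_p(hy)=o_p(1)$, uniformly, which is negligible in $\|\cdot\|$. Apply Lemma \ref{lln} with $\mathcal H_i=\mathcal E_{i+1}$ and $\rho=2\wedge(\gamma/2)>4/3$. Each block meets a bounded number of the index groups in that lemma, and conversely. So we may replace $\epsilon^a_i\epsilon^b_i$ by $\Psi^{ab}_{s_i}$. Since $\tau^a_p=\tau^b_q$ forces $p=q$, the resulting process is $\Psi^{ab}\bullet h^2N^{ab}$, up to one term of order $h^2$. By [A3](i)--(ii) and Lemma \ref{basic}(a), it satisfies $\rs\Psi^{ab}\chi^{ab}/G$.
\end{proof}

The following consequence of (a) will be used several times.
\begin{enumerate}
\item[(T)] Let $\Theta^n$ be predictable with $\sup_{s\le t}|\Theta^n_s|=O_p(h^{-1/4})$. Set $\Theta^n$ to zero wherever $|\Theta^n|>\delta_n^{-1/2}h^{-1/4}$. With probability tending to one this changes nothing on $[0,t]$, and afterwards the jumps of $\Theta^n\bullet M$ are at most $\delta_n^{1/2}$. In particular, if $\sup_{s\le t}|\Theta^n_s|\to^p0$, then $\Theta^n\bullet M\to0$ uniformly on $[0,t]$ in probability, by Lenglart's inequality.
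\end{enumerate}

For an integer $m\ge1$ put $\ell_m=\lceil k/m\rceil$, and call $c_i=(T_{i\ell_m-1},T_{(i+1)\ell_m-1}]$, $i\ge0$, the \textit{cells}. Let $\omega_i(F)$ be the oscillation of $F$ over $\bar c_i\cap[0,t]$. A cell meets at most $C$ blocks, and a block meets at most $Cm$ cells.

\begin{lem}\label{osc}
{\upshape(a)} We have $h^{-1}\sum_jw_j(Y)^4=O_p(1)$ and $\max_jw_j(Y)=o_p(h^{1/4})$ for $Y=M$ and $Y=Z$.

{\upshape(b)} For every $\eta>0$, $\lim_{m\to\infty}\limsup_nP(h^{-1}\sum_i\omega_i(M)^4>\eta)=0$.
\end{lem}

\begin{proof}
Let $(P_i)$ be the blocks or the cells, let $q\in\{4,6\}$, and put
\[
R_s=h^{-q/4}\sum_i\operatorname{osc}(M;\bar P_i\cap[0,s])^q,\qquad D_s=h^{-q/4}\sum_i\big(\tr[M](P_i\cap[0,s])\big)^{q/2}.
\]
The Burkholder-Davis-Gundy inequality gives $E[R_S]\le CE[D_S]$ for every bounded stopping time $S$. The jumps of $D^{2/q}$ are at most $\delta_n^2$. Stopping when $D$ reaches a level $x$ therefore gives
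\[
P(R_t>\eta)\le C\eta^{-1}(x^{2/q}+\delta_n^2)^{q/2}+P(D_t\ge x).
\]
For blocks and $q=4$ we have $D_t=\|\tr[M]\|^2=O_p(1)$. For blocks and $q=6$ we have $D_t\le h^{-1/2}\max_jw_j(\tr[M])\,\|\tr[M]\|^2\to^p0$. This proves (a) for $M$, and it extends to $Z$ because $\sum_jw_j(A)^2=O_p(h)$.

For cells we have
\[
\tr[M](c_i\cap[0,t])\le L\{h^2\ell_m+\omega_i(h^2N-\Lambda)\}+\omega_i\big(\tr[M]-\textstyle\int\tr\Xi\,ds\big).
\]
At most $CmJ$ cells meet $[0,t]$. So with $q=4$ we get $D_t\le L/m+o_p(1)$ for fixed $m$, which proves (b).
\end{proof}

\subsection{Moving averages}

Put $\pi(s)=p$ on $I_p$ and $\pi^a(s)=p$ on $I^a_p$. These processes are predictable, and $\pi\le\pi^a\le\pi+1$. We call a sequence $f_n:\mathbb Z\to\mathbb R$ \textit{admissible}, with a Lipschitz limit $f$, if
\[
f_n(r)=0\ \text{ for }|r|>2k,\qquad\sum_r|f_n(r+1)-f_n(r)|\le C,\qquad\sup_{|r|\ge2}|f_n(r)-f(r/k)|\to0 .
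\]
For a real process $Y$ and asset indices $a,b$, define
\[
H_s(f_n;Y)=h^{-1/2}\int_{(0,s)}f_n(\pi^a(s)-\pi^b(r))\,dY_r .
\]
This is a finite sum of increments of $Y$, and it is predictable in $s$. The choice of $a,b$ plays no role in the estimates. Summation by parts gives
\begin{equation}\label{abel}
|H_s(f_n;Y)|\le Ch^{-1/2}\bar w_j(Y)\qquad(s\in B_j\cap(0,t]).
\end{equation}
Put $|\Theta|_{(q)}=(h\sum_j\sup_{B_j\cap(0,t]}|\Theta|^q)^{1/q}$. The Schwarz inequality gives
\begin{equation}\label{holder}
\int_0^t|\Theta|\,d\Var(F)\le|\Theta|_{(2)}\|\Var(F)\|,\qquad|\Theta\Theta'|_{(2)}\le|\Theta|_{(4)}|\Theta'|_{(4)},\qquad|\Theta|_{(2)}\le(hJ)^{1/4}|\Theta|_{(4)}.
\end{equation}

The next lemma is the core of the proof.

\begin{lem}\label{core}
Let $H=H(f_n;Y)$ and $H^*=H(f^*_n;Y^*)$, where the kernels are admissible and $Y,Y^*$ are components of $M$. Let $\Xi^{YY^*}$ be the corresponding entry of $\Xi$. If $F^n\rs\varphi$ and $\|\Var(F^n)\|=O_p(1)$, then, ucp,
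\[
H\bullet F^n\to0,\qquad(HH^*)\bullet F^n\to\theta\int_0^\infty f(x)f^*(x)\,dx\int_0^\cdot G_s\Xi^{YY^*}_s\varphi_s\,ds .
\]
\end{lem}

\begin{proof}
\textit{Step 1: approximation by step processes.} Put $y_i=Y(c_i)$, with $y_i=0$ for $i<0$, and
\[
\widetilde H_s=h^{-1/2}\sum_{r=1}^{2m}f(r/m)\,y_{i-r}\qquad(s\in c_i).
\]
For $s\in c_i$, the variable $h^{1/2}(H_s-\widetilde H_s)$ is the integral with respect to $Y$ of a step function $e$ supported by $c_{i-2m-1},\dots,c_i$. On $c_i$ and $c_{i-1}$ we have $|e|\le C$. On $c_{i-r}$ with $r\ge2$, the lag $\pi^a(s)-\pi^b(\cdot)$ lies between $(r-1)\ell_m$ and $(r+1)\ell_m$, so $|e|\le C/m$ for large $n$. The variations of $e$ inside the cells add up to at most $C$. Summation by parts in each cell now gives
\[
|H_s-\widetilde H_s|\le Ch^{-1/2}\max_{i-2m-1\le i'\le i}\omega_{i'}(Y),\qquad\text{hence}\qquad|H-\widetilde H|^4_{(4)}\le Ch^{-1}\sum_i\omega_i(Y)^4 .
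\]
Moreover $|H|_{(4)}=O_p(1)$ by \eqref{abel} and Lemma \ref{osc}(a). By \eqref{holder} and Lemma \ref{osc}(b), it is enough to treat $\widetilde H$ and $\widetilde H\widetilde H^*$ for fixed $m$ and then let $m\to\infty$.

\textit{Step 2: integration against $N$.} Let $\Theta$ be $\widetilde H$ or $\widetilde H\widetilde H^*$, with value $\Theta_i$ on $c_i$. Then $|\Theta|_{(2)}=O_p(1)$, so $\max_i|\Theta_i|=O_p(h^{-1/2})$. Therefore
\[
\Theta\bullet h^2N_t=h^2\ell_m\sum_i\Theta_i+o_p(1),
\]
where the sum is over the cells meeting $[0,t]$. For $\Theta=\widetilde H$ the sums $\sum_iy_{i-r}$ telescope, and the right side tends to zero. For the product we use
\begin{equation}\label{autocov}
\sum_iy_{i-r}\,y^*_{i-r'}\to^p1_{\{r=r'\}}\int_0^t\Xi^{YY^*}_sds .
\end{equation}
Indeed, by integration by parts the sum is $1_{\{r=r'\}}[Y,Y^*]_t$, plus end terms of order $m\max_i\omega_i(M)^2$, plus integrals with respect to $M$ whose integrands are bounded by $\max_i\omega_i(M)$. This maximum tends to zero, so \eqref{autocov} follows from (T). Since $h\ell_m\to\theta/m$, we obtain in both cases
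\begin{equation}\label{weak}
\Theta\bullet h^2N_t\to^p\int_0^t\vartheta_s\,d\Lambda_s,\qquad\text{with }\vartheta=0\text{ and }\vartheta=\frac\theta m\sum_{r=1}^{2m}(ff^*)(r/m)\,G\,\Xi^{YY^*}\text{ respectively.}
\end{equation}

\textit{Step 3: change of integrator.} For any $F$ of finite variation,
\[
\sup_{s\le t}|\Theta\bullet F_s|\le\sum_i|\Theta_i|\,\omega_i(F)\le Cm|\Theta|_{(2)}\|F\| .
\]
So we may replace $h^2N$ by $\Lambda$ in \eqref{weak}, and $F^n$ by $(\varphi G)\bullet\Lambda$ in the claim. As \eqref{weak} holds for every $t$, we get $(\Theta\phi)\bullet\Lambda_t\to^p(\vartheta\phi)\bullet\Lambda_t$ for every random step function $\phi$ on a deterministic grid. By \eqref{holder} and Lemma \ref{basic}(c),
\[
\int_0^t|\Theta\phi|\,ds\le|\Theta|_{(2)}\Big(L\int_0^t|\phi|\,ds+o_p(1)\Big)^{1/2}\qquad\text{uniformly over }|\phi|\le1 .
\]
Approximating $\varphi G$ by its dyadic averages, we conclude that $\int_0^t\Theta\varphi\,ds\to^p\int_0^t\vartheta\varphi\,ds$. The same bound for indicators of short intervals gives asymptotic equicontinuity in $t$, and hence ucp convergence. Finally, the Riemann sum in $\vartheta$ converges as $m\to\infty$.
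\end{proof}

\subsection{Reduction to stochastic integrals}

For $\alpha,\beta\in\{0,1\}$ put $f^{\alpha\beta}=(-1)^\alpha\theta^{-\alpha-\beta}K^{(\alpha+\beta)}$. We write $\check f(x)=f(-x)$. Since $K$ is even, $\check f^{\alpha\beta}=f^{\beta\alpha}$.

\begin{lem}\label{red}
There are admissible kernels $f_n^{\alpha\beta}$, with limits $f^{\alpha\beta}$, such that, uniformly on $[0,t]$,
\begin{equation}\label{rep}
h^{-1/2}(\PHY^{ab}-[X^a,X^b])=\sum_{\alpha,\beta}\Big\{H(f^{\alpha\beta}_n;Z^{b\beta})\bullet Z^{a\alpha}+H(\check f^{\alpha\beta}_n;Z^{a\alpha})\bullet Z^{b\beta}\Big\}+o_p(1).
\end{equation}
In each term, the lag is the tick index of the integrator minus that of the argument of $H$. Only $\epsilon_0=O_p(1)$ and the estimates
\begin{equation}\label{three}
\max_jw_j(Z)=o_p(h^{1/4}),\qquad\sum_jw_j(Z)^2=O_p(1),\qquad[Z]_t=O_p(1)
\end{equation}
are needed for this. Under the hypotheses of Theorem \ref{main}{\upshape(b)}, the MRC also has a representation \eqref{rep}.
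\end{lem}

\begin{proof}
The estimates \eqref{three} follow from Lemmas \ref{char} and \ref{osc}(a). Put $g^0_r=g(r/k)$ and $g^1_r=-(g^0_{r+1}-g^0_r)/h$. Both sequences are supported by $\{0,\dots,k-1\}$ and have variation at most $C$. Fix $s\le t$, let $z^{a\alpha}_p=Z^{a\alpha}(I^a_p\cap[0,s])$, and define
\[
\overline Z^a_i=\sum_\alpha\sum_{p\ge0}g^\alpha_{p-i}z^{a\alpha}_p\qquad(i\in\mathbb Z).
\]
By summation by parts, $|\overline Z^a_i|\le C\bar w_j(Z)$, where $j=\lfloor(i\vee0)/\ell\rfloor$. If $\epsilon_0=0$, $i\ge0$ and $\tau^a_{i+k}\le s$, then $\overline Z^a_i=\overline{\mathsf X}^a_i$. A nonzero $\epsilon_0$ affects only $\overline{\mathsf X}_0$ and $\Delta_1\mathsf X$, and it changes either estimator by $O_p(h)$. So we may take $\epsilon_0=0$.

The indicator in the PHY equals 1 for $|i-j|<k$ and 0 for $|i-j|>k$. The pairs with $|i-j|=k$ contribute at most $Ck^{-1}\sum_jw_j(Z)^2=O_p(h)$. Extending the sum to all $i,j\in\mathbb Z$ with $|i-j|<k$ adds $O(k^2)$ nonzero terms, whose total contribution is at most $C\max_jw_j(Z)^2=o_p(h^{1/2})$. Therefore
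\begin{equation}\label{quad}
\PHY^{ab}_s=\sum_{\alpha,\beta}\sum_{p,q}f_n^{\alpha\beta}(p-q)\,z^{a\alpha}_pz^{b\beta}_q+o_p(h^{1/2}),\qquad f^{\alpha\beta}_n(r)=\frac1{(\psi k)^2}\sum_{u,v}g^\alpha_ug^\beta_v1_{\{|r-u+v|<k\}} .
\end{equation}
We have $|f^{\alpha\beta}_n(r+1)-f^{\alpha\beta}_n(r)|\le C/k$, and convergence of Riemann sums shows that $f_n^{\alpha\beta}$ is admissible with limit $f^{\alpha\beta}$. Since $\sum_ug^0_u=\psi k+O(1)$ and $\sum_ug^1_u=0$, we also have
\begin{equation}\label{flat}
f^{\alpha\beta}_n(r)=1_{\{\alpha=\beta=0\}}+O(h)\qquad(|r|\le1).
\end{equation}
Integrate each product in \eqref{quad} by parts. This gives $h^{1/2}$ times the integrals in \eqref{rep}, plus $\sum_{\alpha,\beta}f_n^{\alpha\beta}(\pi^a-\pi^b)\bullet[Z^{a\alpha},Z^{b\beta}]$. By \eqref{flat}, the last sum is $[X^a,X^b]+O_p(h)$.

The first sum in the MRC is treated in the same way, with $f_n^{\alpha\beta}(r)=(\psi_2k)^{-1}\sum_ug^\alpha_{u+r}g^\beta_u$. Now \eqref{flat} holds except for $\alpha=\beta=1$, where $f^{11}_n(0)=c_n+O(h)$ with $c_n=\psi_1/(\psi_2k^2h^2)$. Integration by parts and (T) give $\sum_p(z^{a\alpha}_p)^2=O_p(1)$. Since $h\Delta_p\mathsf X^a=hz^{a0}_p+z^{a1}_p-z^{a1}_{p-1}$, the subtracted term of the MRC equals
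\[
c_n\sum_{p,q}\big(1_{\{p=q\}}-\tfrac121_{\{|p-q|=1\}}\big)z^{a1}_pz^{b1}_q+o_p(h^{1/2}).
\]
It changes $f^{11}_n$ only at the lags $0$ and $\pm1$. The new kernel is admissible and is $O(h)$ at lag $0$. Under the hypotheses of Theorem \ref{main}(b), $d[V^a,V^b]$ is carried by $\{\pi^a=\pi^b\}$, so the bracket term is again $[X^a,X^b]+O_p(h)$.
\end{proof}

\subsection{Completion of the proof}

We use the following special case of \cite[Theorem IX.7.3]{JS}.
\begin{enumerate}
\item[(S)] Let $Q^n$ be vector-valued local martingales starting at $0$, whose jumps are bounded by constants tending to zero. Suppose that, for all $t$, $\langle Q^n\rangle_t\to^p\int_0^t\mathcal W_sds$ and $\langle Q^n,U\rangle_t\to^p0$ for every bounded martingale $U$. Then $Q^n$ converges stably to a continuous process which, given $\mathcal F$, is centered Gaussian with independent increments and covariance $\int_0^\cdot\mathcal W_sds$.
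\end{enumerate}
Because the jumps are uniformly small, Lenglart's inequality lets us check these conditions with square brackets.

\begin{proof}[Proof of Theorem \ref{main}]
Insert $Z=Z_0+A+M$ in \eqref{rep}. If $Y$ is a component of $A$, then $\sup_{s\le t}|H_s(f_n;Y)|\to^p0$ by \eqref{abel} and Lemma \ref{basic}(d). Its integral with respect to $M$ vanishes by (T), and its integral with respect to $A$ vanishes because $\Var(A)_t=O_p(1)$. If $Y$ is a component of $M$, then $H(f_n;Y)\bullet A\to0$ ucp by Lemma \ref{core}. So we may replace $Z$ by $M$ throughout \eqref{rep}. Call the resulting local martingale $Q^{ab}$. By \eqref{abel}, Lemma \ref{osc}(a) and (T), we may assume that its jumps are at most $C\delta_n^{1/2}$.

Apply Lemma \ref{core} with the entries of $[M]$ as $F^n$. The two integrals in \eqref{rep} supply the two half-lines, and $\check f^{\alpha\beta}=f^{\beta\alpha}$. Hence $[Q^{ab},Q^{a'b'}]_t$ converges to the integral over $[0,t]$ of
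\[
\theta G\sum_{\alpha,\beta,\alpha',\beta'}\Big(\int_{\mathbb R}f^{\alpha\beta}f^{\alpha'\beta'}\Big)\,(\Xi_{\alpha\alpha'}\diamond\Xi_{\beta\beta'})^{ab,a'b'} .
\]
Terms with $\alpha+\beta+\alpha'+\beta'$ odd vanish, and $\int KK''=-\kappa_1$. The remaining terms add up to
\[
\theta G\Big\{\kappa_0\,\Xi_{00}\diamond\Xi_{00}+\frac{\kappa_1}{\theta^2}\big(\Xi_{00}\diamond\Xi_{11}+\Xi_{11}\diamond\Xi_{00}+(\Xi_{01}-\Xi_{10})\diamond(\Xi_{01}-\Xi_{10})\big)+\frac{\kappa_2}{\theta^4}\,\Xi_{11}\diamond\Xi_{11}\Big\}.
\]
This is \eqref{avar}, since $\Xi_{01}-\Xi_{10}=\Gamma/G$.

Let $Q=Q^{ab}$ and let $U$ be a bounded martingale. For $\eta>0$,
\begin{equation}\label{jumps}
\sum_{s\le t}|\Delta Q_s\Delta U_s|\le C\delta_n^{1/2}\sum_{s\le t}|\Delta U_s|1_{\{|\Delta U_s|>\eta\}}+[Q]_t^{1/2}\Big(\sum_{s\le t}|\Delta U_s|^21_{\{|\Delta U_s|\le\eta\}}\Big)^{1/2}.
\end{equation}
Letting $n\to\infty$ and then $\eta\to0$ shows that the left side tends to zero. By the Kunita-Watanabe inequality, the covariation of the continuous part $U^c$ with $(X,\underline X)$ has a finite predictable density $u$. For a constant $R$ put $U^R=1_{\{|u|\le R\}}\bullet U^c$. Lemmas \ref{char}(c) and \ref{core} give $[Q,U^R]_t\to^p0$. Finally, $|[Q,U^c-U^R]_t|\le[Q]_t^{1/2}[U^c-U^R]_t^{1/2}$, and the last factor tends to zero as $R\to\infty$. So $[Q,U]_t\to^p0$, and (S) completes the proof.
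\end{proof}

\section{Proof of Theorem \ref{nec}}

Theorem \ref{main} shows that (a) implies (b), and (c) is a special case of (b). Assume (c). The conditional variance of the limit at time $s$ is then $2\theta\kappa_0\Lambda_s$.

Fix $t<t'\le t+1$ and a constant $R$. Put $\Omega_0=\{\Lambda_{t+1}\le R\}$ and $\mathfrak m=E[1_{\Omega_0}\Lambda_{t'}]$. Let $\rho_p=h^{-2}\Lambda(I_p\cap[0,t])$ for $p\ge0$, and $\rho_p=0$ for $p<0$. With $f_n^{00}$ as in \eqref{quad}, define
\[
\phi_n=(f^{00}_n)^2,\qquad\mathcal Q_\theta(\rho)=\frac{h^2}k\sum_{p,q}\phi_n(p-q)\rho_p\rho_q .
\]
The function $\phi_n$ is nonnegative and supported by $[-2k,2k]$. Its increments are $O(1/k)$, $\phi_n(0)\to1$, and $k^{-1}\sum_r\phi_n(r)\to\kappa_0$.

\medskip\noindent\textit{Step 1: a bound on $\mathcal Q_\theta(\rho)$.} Given $\mathcal F$, the normalized error at time $t'$ has the form $\text{const}+\sum_i\mu_i(\zeta_i^2-1)$, with independent standard normal $\zeta_i$. Its conditional variance is $v_n=2\sum_i\mu_i^2$. The modulus of its conditional characteristic function at $x$ is
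\[
\prod_i(1+4x^2\mu_i^2)^{-1/4}\le(1+2x^2v_n)^{-1/4}.
\]
Stable convergence therefore gives
\[
\limsup_nE\big[1_{\Omega_0}\{1-(1+2x^2v_n)^{-1/4}\}\big]\le E\big[1_{\Omega_0}(1-e^{-x^2\theta\kappa_0\Lambda_{t'}})\big]\le x^2\theta\kappa_0\mathfrak m .
\]
Taking $x$ small shows that $1_{\Omega_0}v_n$ is tight. Dividing by $x^2$ and letting $x\to0$ gives $\limsup_nE[1_{\Omega_0}(v_n\wedge R')]\le2\theta\kappa_0\mathfrak m$ for every constant $R'$.

We have $v_n=2h^{-1}\sum_{p,q}c_{pq}^2\Lambda(I_p)\Lambda(I_q)$, where $c_{pq}$ is the coefficient of $X(I_p)X(I_q)$ in $\PHY_{t'}$. It equals $f^{00}_n(p-q)$ when $k\le p,q\le N_{t'}-k$, and $N_t\le N_{t'}-k$ with probability tending to one.

To handle the first indices, note that the PHY vanishes on $[0,T_k)$ and that $T_k\to^p0$. The limit process is continuous and starts at zero, so $\Lambda_{T_k}=o_p(h^{1/2})$. This holds for every $\theta$, hence also $\Lambda_{T_{3k}}=o_p(h^{1/2})$. It follows that $\mathcal Q_\theta(\rho)\le v_n/(2kh)+o_p(1)$. So $1_{\Omega_0}\mathcal Q_\theta(\rho)$ is tight, and
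\begin{equation}\label{upper}
\limsup_nE[1_{\Omega_0}(\mathcal Q_\theta(\rho)\wedge R')]\le\kappa_0\mathfrak m\qquad\text{for all }\theta,R'>0 .
\end{equation}

\medskip\noindent\textit{Step 2: dyadic averages.} For $\nu\ge0$ put $n_\nu=2^{\lceil\log_2(1/h)\rceil-\nu}$, so that $2^{-\nu}\le hn_\nu<2^{1-\nu}$. Divide $\mathbb Z$ into the \textit{groups} $\{in_\nu,\dots,(i+1)n_\nu-1\}$. Let $\rho^\nu$ be obtained by averaging $\rho$ over each group, and put $S_\nu=h^2\sum_p(\rho^\nu_p)^2$. The partitions are nested, so
\[
h^2\sum_p(\rho^{\nu'}_p-\rho^\nu_p)^2=S_{\nu'}-S_\nu\qquad(\nu'>\nu).
\]
There is a $c>0$, depending only on $g$, such that $\phi_n(r)\ge1/2$ for $|r|\le ck$ and large $n$. Since $\rho\ge0$, we get
\begin{equation}\label{compare}
S_\nu\le C\mathcal Q_{\theta_\nu}(\rho)\ \text{ for }\theta_\nu=2^{1-\nu}/c,\qquad S_\nu\le2^\nu S_0,\qquad\mathcal Q_\theta(\rho)\le C_\theta S_0 .
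\end{equation}
In this step $C$ depends only on $g$. In particular $1_{\Omega_0}S_0$ is tight.

Let $\Omega_n=\Omega_0\cap\{S_0\le R_1\}$ for a constant $R_1$. On $\Omega_n$ each variable in \eqref{compare} is bounded. So \eqref{upper} gives $\limsup_nE[1_{\Omega_n}\mathcal Q_\theta(\rho)]\le\kappa_0\mathfrak m$. Take any subsequence along which all the limits $\bar S_\nu=\lim_nE[1_{\Omega_n}S_\nu]$ exist. They increase with $\nu$ and are at most $C\mathfrak m$, so they have a finite limit $\bar S_\infty$.

For $\nu'>\nu$ with $n_{\nu'}\le k$, we have the three bounds
\begin{align*}
|\mathcal Q_\theta(\rho)-\mathcal Q_\theta(\rho^{\nu'})|&\le C(n_{\nu'}/k)S_{\nu'},\\
|\mathcal Q_\theta(\rho^{\nu'})-\mathcal Q_\theta(\rho^\nu)|&\le C\{S_{\nu'}(S_{\nu'}-S_\nu)\}^{1/2},\\
\mathcal Q_\theta(\rho^\nu)&\ge\Big(k^{-1}\sum_r\phi_n(r)\Big)(1-4k/n_\nu)S_\nu .
\end{align*}
The first holds because $\rho\ge0$ and $\phi_n(p-q)$ varies by at most $Cn_{\nu'}/k$ as $p$ and $q$ run over two groups. The second follows from Young's convolution inequality. For the third, keep only those $p$ at distance at least $2k$ from both ends of their group. Taking expectations on $\Omega_n$, we obtain
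\[
\kappa_0\mathfrak m\ge\kappa_0(1-4\theta2^\nu)\bar S_\nu-C\{\bar S_\infty(\bar S_\infty-\bar S_\nu)\}^{1/2}-C2^{-\nu'}\theta^{-1}\bar S_\infty .
\]
Let $\nu'\to\infty$, then $\theta\to0$, then $\nu\to\infty$. This gives $\bar S_\infty\le\mathfrak m$. Every subsequence has a further subsequence of the above kind, so
\begin{equation}\label{Sbound}
\limsup_nE[1_{\Omega_n}S_\nu]\le\mathfrak m\qquad\text{for every }\nu .
\end{equation}

\medskip\noindent\textit{Step 3: conclusion.} Let $D_\nu=h^2\sum_p(\rho^\nu_p-1)^2$, where $p$ runs over the groups that meet $\{0,\dots,N_t\}$. Since $h^2\sum_p\rho_p=\Lambda_t$ and $h^2N_t\to^p\Lambda_t$, we have $D_\nu=S_\nu-\Lambda_t+o_p(1)$. In particular $(S_\nu-\Lambda_t)^-\to^p0$, and \eqref{Sbound} yields
\[
\limsup_nE[1_{\Omega_n}(S_\nu-\Lambda_t)^+]\le E[1_{\Omega_0}(\Lambda_{t'}-\Lambda_t)]+R\limsup_nP(\Omega_0\setminus\Omega_n).
\]
Let $R_1\to\infty$, $t'\downarrow t$ and $R\to\infty$. It follows that $D_\nu\to^p0$ for every $\nu$.

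For the $i$th group put $d_i=h^2n_\nu(\rho^\nu_{in_\nu}-1)$, so that $\sum_id_i^2=h^2n_\nu D_\nu$. Both $N$ and $\Lambda$ are increasing. Hence $w_j(h^2N-\Lambda)\le Ch^2n_\nu+C\sum|d_i|$, where the sum is over the at most $C2^\nu$ groups that meet the $j$th block. Therefore
\[
\|h^2N-\Lambda\|_t^2\le C(D_\nu+4^{-\nu}hJ).
\]
Since $hJ=O_p(1)$, letting $n\to\infty$ and then $\nu\to\infty$ proves (a).\qed

\section{Proof of Theorem \ref{bias}}

Call $[T_{jm_n},T_{(j+1)m_n}]$ the $j$th \textit{stretch}. Its length $m_nh^2(1+\lambda\xi_{j-1})$ is known when it begins. Let $W^j$ be the increment process of $W$ over this stretch, rescaled to a standard Wiener process on $[0,1]$. By the strong Markov property the $W^j$ are i.i.d., and $\xi_j=\operatorname{sign}W^j_1$. We have
\[
T_{jm_n}-jm_nh^2=\lambda m_nh^2\sum_{i<j}\xi_{i-1}.
\]
So $h^2N_t\to^pt$ in both cases. Doob's inequality gives $E[w_j(h^2N-\Lambda)^2]\le Ch^4m_n\ell$, with $\Lambda_s=s$. There are $O(1/h)$ blocks, so $E[\|h^2N-\Lambda\|_t^2]=O(m_nh)$. This proves (a).

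Now let $m_n=k$. The blocks have length $O(h)$, and $Z=(W,V)$ is a martingale with jumps $O(h)$. Hence $E[w_j(Z)^6]\le Ch^3$, and \eqref{three} holds. By Lemma \ref{red}, the normalized error is $Q+o_p(1)$, where $Q=H\bullet W+H^*\bullet V$ and
\[
H=2H(f^{00}_n;W)+2H(f^{01}_n;V),\qquad H^*=2H(f^{10}_n;W)+2H(f^{11}_n;V).
\]
As in (T), we may assume that the jumps of $Q$ are uniformly small.

At the relative position $u\in(0,1]$ in stretch $j\ge3$, the first summand of $H$ equals
\begin{equation}\label{Hexp}
2\sqrt{kh}\sum_{r=0}^2\sqrt{1+\lambda\xi_{j-r-1}}\int_0^1f_{n,r}(u,v)\,dW^{j-r}_v .
\end{equation}
Here $f_{n,r}$ is deterministic and bounded, and it tends to $K(r+u-v)1_{\{v<r+u\}}$. The summands involving $V$ are linear in the noise of stretches $j-2,j-1,j$, with bounded coefficients of order $h^{1/2}$.

Consider the integrals $\int H\,ds$, $\int H^2ds$ and $\int H^{*2}d[V]$ over stretch $j$, divided by $kh^2$. For each $n$ and $j\ge4$ they form a stationary $3$-dependent sequence. Their second moments are bounded in $n$, and their means converge, by convergence of Riemann sums. There are $(1+o_p(1))t/(kh^2)$ stretches before time $t$. Chebyshev's inequality therefore gives, for all $t$,
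\[
\int_0^tH_s\,ds\to^p\beta_0t,\qquad[Q]_t\to^p\sigma_1^2t,
\]
for constants $\beta_0$ and $\sigma_1$.

The constant $\beta_0$ is the limit of the mean of $(1+\lambda\xi_{j-1})H$, averaged over $u$. The noise contributes nothing to it. The terms $r=0$ and $r=2$ in \eqref{Hexp} also contribute nothing, since $W^j$ and $W^{j-2}$ are independent of the factors that multiply their integrals. For $r=1$ we use $E[\operatorname{sign}(W_1)\int_0^1f\,dW]=\sqrt{2/\pi}\int_0^1f$ and obtain
\[
\beta_0=2\sqrt\theta\cdot\lambda\sqrt{\frac2\pi}\cdot\frac{\sqrt{1+\lambda}+\sqrt{1-\lambda}}2\int_0^1\!\!\int_0^1K(1+u-v)\,du\,dv .
\]
For $x\in[0,2]$ the kernel of the PHY is $K(x)=\psi^{-2}\iint g(u)g(v)1_{\{v-u<1-x\}}du\,dv$. Exchanging $u$ and $v$ shows that $K(x)+K(2-x)=1$. So the double integral above equals $1/2$, and $\beta_0$ has the stated value.

Finally, $[Q-\beta_0W]_t\to^p\sigma_0^2t$, with $\sigma_0^2=\sigma_1^2-\beta_0^2$. The processes $H-\beta_0$ are bounded in $L^2[0,t]$ in probability, and their primitives tend to zero. Hence $\int_0^t(H_s-\beta_0)\phi_s\,ds\to^p0$ for every random $\phi\in L^2[0,t]$. For a bounded martingale $U$, take $\phi=[W,U]'$ and treat the jumps as in \eqref{jumps}. This gives $[Q-\beta_0W,U]_t\to^p0$. Applying (S) to $Q-\beta_0W$ proves (b).\qed

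{\small
\begin{thebibliography}{99}
\bibitem{BNHLS} O.~E. Barndorff-Nielsen, P.~R. Hansen, A.~Lunde and N.~Shephard. Multivariate realised kernels: consistent positive semi-definite estimators of the covariation of equity prices with noise and non-synchronous trading. \textit{J. Econometrics} 162 (2011), 149--169.
\bibitem{BM} M.~Bibinger and P.~A. Mykland. Inference for multi-dimensional high-frequency data with an application to conditional independence testing. \textit{Scand. J. Stat.} 43 (2016), 1078--1102.
\bibitem{CKP} K.~Christensen, S.~Kinnebrock and M.~Podolskij. Pre-averaging estimators of the ex-post covariance matrix in noisy diffusion models with non-synchronous data. \textit{J. Econometrics} 159 (2010), 116--133.
\bibitem{CPV} K.~Christensen, M.~Podolskij and M.~Vetter. On covariation estimation for multivariate continuous It\^o semimartingales with noise in non-synchronous observation schemes. \textit{J. Multivariate Anal.} 120 (2013), 59--84.
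\bibitem{ER} R.~F. Engle and J.~R. Russell. Autoregressive conditional duration: a new model for irregularly spaced transaction data. \textit{Econometrica} 66 (1998), 1127--1162.
\bibitem{Fu} M.~Fukasawa. Realized volatility with stochastic sampling. \textit{Stochastic Process. Appl.} 120 (2010), 829--852.
\bibitem{JLMPV} J.~Jacod, Y.~Li, P.~A. Mykland, M.~Podolskij and M.~Vetter. Microstructure noise in the continuous case: the pre-averaging approach. \textit{Stochastic Process. Appl.} 119 (2009), 2249--2276.
\bibitem{JLZ} J.~Jacod, Y.~Li and X.~Zheng. Estimating the integrated volatility with tick observations. \textit{J. Econometrics} 208 (2019), 80--100.
\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \textit{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{K13} Y.~Koike. Central limit theorems for pre-averaging covariance estimators under endogenous sampling times. arXiv:1305.1229, 2013.
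\bibitem{K14} Y.~Koike. Limit theorems for the pre-averaged Hayashi-Yoshida estimator with random sampling. \textit{Stochastic Process. Appl.} 124 (2014), 2699--2753.
\bibitem{K16} Y.~Koike. Quadratic covariation estimation of an irregularly observed semimartingale with jumps and noise. \textit{Bernoulli} 22 (2016), 1894--1936.
\bibitem{K17} Y.~Koike. Time endogeneity and an optimal weight function in pre-averaging covariance estimation. \textit{Stat. Inference Stoch. Process.} 20 (2017), 15--56.
\bibitem{LMRZZ} Y.~Li, P.~A. Mykland, E.~Renault, L.~Zhang and X.~Zheng. Realized volatility when sampling times are possibly endogenous. \textit{Econometric Theory} 30 (2014), 580--605.
\bibitem{LZZ} Y.~Li, Z.~Zhang and X.~Zheng. Volatility inference in the presence of both endogenous time and microstructure noise. \textit{Stochastic Process. Appl.} 123 (2013), 2696--2727.
\bibitem{PV} M.~Podolskij and M.~Vetter. Estimation of volatility functionals in the simultaneous presence of microstructure noise and jumps. \textit{Bernoulli} 15 (2009), 634--658.
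\end{thebibliography}}

\end{document}
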